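\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\cal O}}
\newcommand{\EE}{{\cal E}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\mm}{{\mathfrak m}}

\begin{document}

\begin{center}
\large \bf Divisorial canonicity of singular Fano hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\parshape=1
3cm 10cm \noindent {\small We show that a nodal Fano hypersurface of
index 1 and dimension $M\geq 6$ is divisorially canonical exactly
when its hyperplane sections have canonical singularities. For
$M\geq 13$ ordinary points of multiplicity up to the optimal bound
$M-2$ are allowed. For very general hypersurfaces with one singular
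point we settle the question in all dimensions $M\geq 4$. The locus
where divisorial canonicity fails has codimension exponential in
$M$.}\vspace{1cm}

\section*{Introduction}

{\bf 0.1. Divisorially canonical hypersurfaces.} Let
$V\subset\PP=\PP^{M+1}$ be a complex hypersurface of degree $M+1$,
$M\geq 4$, with $\dim\Sing V\leq M-4$. By Grothendieck's theorem $V$
is factorial and each effective divisor on $V$ is cut out by a form.
We have $K_V=-H$, where $H$ is the hyperplane class. Following [1],
we call $V$ {\it divisorially canonical}, or say that it satisfies
the condition $(C)$, if the pair $(V,\frac1nD)$ is canonical for all
$n\geq 1$ and $D\in|nH|$. This means that no exceptional divisor $R$
over $V$ satisfies the Noether-Fano inequality
\begin{equation}\label{nf}
\ord_RD>n\,a(R,V).
\end{equation}
As (\ref{nf}) is linear in $D$, it is enough to test prime divisors.

The condition $(C)$ implies birational superrigidity of $V$, and of
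any direct product of varieties with this property [1, Theorem 1],
[2, Sec. 0.1]. It is also the main input in the rigidity theorem for
Fano-Mori fibre spaces over a base of arbitrary dimension [3].
\vspace{0.3cm}

{\bf 0.2. Earlier results.} Write $q_1+q_2+\dots+q_{M+1}$ for the
equation of $V$ in affine coordinates centred at a point of $V$,
where $q_i$ is homogeneous of degree $i$. A point of multiplicity
$\mu$ is {\it ordinary} if $\{q_\mu=0\}\subset\PP^M$ is smooth. A
{\it node} is an ordinary double point.

Pukhlikov proved $(C)$ for general smooth hypersurfaces with
$M\geq 5$ [1], and for nodal hypersurfaces with $M\geq 8$ that
satisfy certain regularity conditions on the forms $q_i$ at every
point [2, Theorem 5]. In [3] he treated regular hypersurfaces with
quadratic singularities of rank $\geq 8$ for $M\geq 9$, and showed
that the remaining hypersurfaces form a set of codimension at least
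$\frac12(M-6)(M-5)-5$. All these proofs use hypertangent divisors and
depend on the regularity conditions.

Without such conditions, Liu and Zhuang [4] proved the weaker
property of birational superrigidity for hypersurfaces with ordinary
points of multiplicity at most $M-5$, when $M\geq 250$.\vspace{0.3cm}

{\bf 0.3. Statement of the results.} The main theorem replaces the
regularity conditions by an exact criterion. The number and position
of the singular points are arbitrary.

{\bf Theorem 1.} {\it Assume that one of the following holds:

{\rm (a)} $M\geq 6$ and $V$ has at most nodes;

{\rm (b)} $M\geq 13$ and all singular points of $V$ are ordinary, of
multiplicity at most $M-2$.

Then the pair $(V,\frac1nD)$ is canonical for every prime divisor
$D\sim nH$ with $n\geq 2$. Consequently, $V$ satisfies $(C)$ if and
only if all its hyperplane sections have canonical singularities.}

{\bf Corollary 1.} {\it In the cases {\rm (a)} and {\rm (b)}, if the
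quadratic form $q_2|_{\{q_1=0\}}$ has rank at least $2$ at every
smooth point of $V$, then $V$ satisfies $(C)$.}

This rank condition follows from the conditions (R1.1) and (R1.2) of
[2], so Corollary 1 contains [2, Theorem 5]. For very general
hypersurfaces we can treat all dimensions and multiplicities.

{\bf Theorem 2.} {\it Let $M\geq 4$ and $1\leq\mu\leq M+1$. A very
general hypersurface of degree $M+1$ having multiplicity $\mu$ at a
fixed point $o\in\PP$ satisfies $(C)$ if and only if $\mu\leq M-2$.}

The case $M=4$, $\mu=1$ confirms [1, Conjecture 2] for very general
quintics. The last theorem allows arbitrary singularities and turns
the quadratic bound of [3] into an exponential one.

{\bf Theorem 3.} {\it Let $M\geq 64$. Outside a closed subset of
codimension at least $2^{M/2}$ in $\PP(H^0(\PP,\OO_\PP(M+1)))$, every
hypersurface is factorial, terminal and satisfies $(C)$.}

So the hypotheses on the fibres in [3, Theorem 1] can be met over
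bases of any dimension less than $2^{M/2}$.\vspace{0.3cm}

{\bf 0.4. The plan of the paper and the method.} In \S 1 we attach
weights to a valuation and use them to bound the orders of linear
systems. This refines the inequalities of de Fernex, Ein and
Musta\c{t}\u{a} [5,6]. In \S 2 we prove the key fact: for a prime
divisor $D\sim nH$ with $n\geq 2$, the pair $(V,\frac2nD)$ is log
canonical outside a set of small dimension. Its prototype is the
study of divisors on a quadric in [2, Sec. 2.1].

In \S 3 we deduce Theorem 1. The idea of applying Nadel vanishing to
the doubled boundary is due to Zhuang [7], who used it for movable
systems. In \S 4 we prove Theorem 2 by differentiating with respect
to parameters, as Ein, K\"uchle and Lazarsfeld do in [8], along the
vector fields on the universal hypersurface used by Voisin [9].
Theorem 3 is proved in \S 5.

We use without comment inversion of adjunction [10, Theorem 5.50],
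[11], Nadel vanishing and Castelnuovo-Mumford regularity [12], and
the fact that a pair is canonical near a smooth point at which the
boundary has multiplicity at most 1.\vspace{0.3cm}

{\bf 0.5. Remarks.} (i) The bound $M-2$ is optimal. The exceptional
divisor $E$ over an ordinary point of multiplicity $\mu$ has
discrepancy $M-\mu$, while $\ord_Eq_\mu\geq\mu+1$. For $\mu=M-1$ some
component of $\{q_\mu=0\}$ therefore satisfies (\ref{nf}), and it
cannot be a hyperplane section. For $\mu\geq M$ any hyperplane
section through the point satisfies (\ref{nf}).

(ii) The first assertion of Theorem 1 is false for $M=4$. For general
$q_2,q_5$ the quintic $z_0^3q_2+q_5=0$ has one node and no other
singularities, and the prime divisor $D=\{q_2=0\}\sim 2H$ has
$\ord_ED=5>2a(E,V)$.

(iii) We do not know whether Theorem 1 holds for $M=5$, or for
$6\leq M\leq 12$ when there are points of multiplicity $\geq 3$. In
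those cases we prove only Theorem 2.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weights of a discrete valuation}

{\bf 1.1. Definition and first properties.} Let
$X=\{F=0\}\subset\PP^{N+1}$, $N\geq 3$, be a normal hypersurface of
degree $M+1$. In the applications it is $V$ or a linear section of
$V$. Let $R$ be a prime divisor on a resolution $\widetilde X$ whose
centre on $X$ is a point $o$, and let $z_1,\dots,z_{N+1}$ be affine
coordinates centred at $o$. Set
$$
v=\ord_R,\qquad A=a(R,X)+1,\qquad e=v(\mm_o).
$$
Let $\Jac\subset\OO_X$ be the ideal of the partial derivatives of $F$.

Let $\pi$ be a uniformizer of the local ring $\OO_R$ of the generic
point of $R$, and let $\Omega$ be the stalk of
$\Omega^1_{\widetilde X}(\log R)$ at that point. Then
$dh\in\pi^{v(h)}\Omega$ for every $h\in\CC(X)^*$. The differentials
$dz_i$ generate a submodule $L\subset\Omega$ of rank $N$. Let
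$\pi^{w_1},\dots,\pi^{w_N}$ be its elementary divisors, with
$w_1\leq\dots\leq w_N$. We call the integers $w_i$ the {\it weights}
of $v$ and write $w=w_N$.

{\bf Lemma 1.1.} {\it {\rm (i)} $w_1=e$ and
$w_1+\dots+w_N=A+v(\Jac)$.

{\rm (ii)} If $\xi$ is a $\CC$-linear derivation of $\CC(X)$ with
$v(\xi z_i)\geq c$ for all $i$, then $v(\xi h)\geq v(h)+c-w$ for all
$h$. In particular, if $o$ is a smooth point, then
$v(D)\leq w\mult_oD$ for every effective divisor $D$.

{\rm (iii)} Let the coordinates be general. If
$P\in\CC[z_1,\dots,z_N]$ has lexicographically leading monomial
$z^\alpha$, where $z_N>\dots>z_1$, then $v(P)\leq\sum\alpha_iw_i$.}

{\bf Proof.} (i) The residue of $dz_i/z_i$ is $v(z_i)\neq 0$, so
$dz_i$ has order exactly $v(z_i)$ in $\Omega$. Hence $w_1=e$. The
$N$-fold exterior products of the $dz_i$ are the partial derivatives
of $F$ times a generator of $\omega_X$, and this generator has order
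$A$ in $\wedge^N\Omega$.

(ii) We have $dh\in\pi^{v(h)-w}L$. For the last claim, differentiate
a local equation of $D$ until it becomes a unit.

(iii) For general coordinates, $dz_1\wedge\dots\wedge dz_i$ has order
$w_1+\dots+w_i$ in $\wedge^i\Omega$. If $P\in\CC[z_1,\dots,z_i]$, then
$$
dz_1\wedge\dots\wedge dz_{i-1}\wedge dP=
\partial_iP\,dz_1\wedge\dots\wedge dz_i,
$$
so $v(P)\leq v(\partial_iP)+w_i$. Apply $\partial_N^{\alpha_N}$, then
$\partial_{N-1}^{\alpha_{N-1}}$, and so on. The result is a non-zero
constant. Q.E.D.\vspace{0.3cm}

{\bf 1.2. The product inequality.} For $1\leq i\leq N$ let $\tau_i$
be the supremum of $v(\Sigma)/k$ over all $k\geq 1$ and all linear
systems $\Sigma\subset|kH|$ on $X$ whose base locus has codimension
at least $i$. These numbers are analogous to the successive minima of
[13]. The hyperplanes through $o$ show that
$\tau_1\geq\dots\geq\tau_N\geq e$.

{\bf Proposition 1.1.} {\it We have}
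\begin{equation}\label{prod}
\tau_1\cdots\tau_N\leq(M+1)\,w_1\cdots w_N.
\end{equation}

{\bf Proof.} Let ${\mathfrak a}_t=\{h\in\OO_{o,X}\,|\,v(h)\geq t\}$.
By Lemma 1.1(iii) the monomials with $\sum\alpha_iw_i<t$ are linearly
independent modulo ${\mathfrak a}_t$. So the colength of
${\mathfrak a}_t$ is at least $t^N/(N!\prod w_i)$. Applying this to
the powers of an $\mm_o$-primary ideal $I$, we see that its Samuel
multiplicity is at least $v(I)^N/\prod w_i$. It follows that a system
of parameters $h_1,\dots,h_N$ has multiplicity at least
$\prod v(h_i)/\prod w_i$: replace the $h_i$ by powers of equal order.

Now take systems $\Sigma_i\subset|k_iH|$ as in the definition of
$\tau_i$, with $v(\Sigma_i)>0$. Their general members meet in
finitely many points, so their intersection multiplicity at $o$ is at
most $(M+1)\prod k_i$. Q.E.D.\vspace{0.3cm}

{\bf 1.3. Ordinary points.} Let $o$ be an ordinary point of
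multiplicity $\mu$, where $1\leq\mu\leq N-1$; smooth points are
included. Let $X^+\to X$ be its blow up and $E$ the exceptional
divisor. Set
$$
a=a(E,X)=N-\mu,\qquad\beta=\sum_{i=1}^N(w_i-e).
$$
The partial derivatives of $q_\mu$ have no common zero in $\PP^N$, so
$v(\Jac)=(\mu-1)e$. Since $v(E)=e$, Lemma 1.1(i) gives
\begin{equation}\label{disc}
A=\sum w_i-(\mu-1)e=(a+1)e+\beta,\qquad a(R,X^+)+1=e+\beta.
\end{equation}

{\bf Lemma 1.2.} {\it {\rm (i)} If $D$ is an effective Cartier
divisor and $\nu=\ord_ED$, then $v(D)\leq\nu(e+\beta)$.

{\rm (ii)} If $S$ is the centre of $v$ on $X^+$, then exactly
$\dim S+1$ weights are equal to $e$.}

{\bf Proof.} (i) Assume $\nu>0$ and let $D^+$ be the strict
transform. The divisor $D^+|_E$ is cut out by a form of degree $\nu$
on the smooth hypersurface $E\subset\PP^N$ of degree $\mu\leq N-1$.
By [2, Proposition 1.2] such a pair $(E,\frac1\nu D^+|_E)$ is log
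canonical; for $\mu=1$ this is clear. Hence $(X^+,E+\frac1\nu D^+)$
is log canonical near $E$, and $v(D^+)\leq\nu\beta$ by (\ref{disc}).

(ii) Let $v(z_1)=e$. The module $z_1^{-1}L$ is generated by
$dz_1/z_1$ and the $d(z_i/z_1)$. In $\Omega/\pi\Omega$ the first form
has non-zero residue. The others have zero residue and span a space
whose dimension is the transcendence degree of $\CC(S)$. Q.E.D.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singularities of a divisor along a subvariety}

{\bf 2.1. Curves.} We need Pukhlikov's cone argument
[14, Proposition 5] for curves that may pass through singular points.
Let $X=\{F=0\}$ be an irreducible hypersurface of degree $M+1$ and
dimension $\geq 3$, and $D=\{G=0\}$ a divisor on $X$, $\deg G=n$. Let
$C\subset X$ be an irreducible curve meeting $\Sing X$ only at
ordinary points. For such a point $o$ let $\mu_o$ be its
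multiplicity, $\nu_o$ the order of $D$ along the exceptional divisor,
and $\varepsilon_o=\mult_oC$. Set $m=\mult_CD$ and
$$
\rho=M\deg C-\sum_o(\mu_o-1)\varepsilon_o.
$$

{\bf Lemma 2.1.} {\it We have $\rho\geq 0$ and}
$$
m\rho+\sum_o(\mu_o-1)\varepsilon_o\nu_o\leq nM\deg C.
$$

{\bf Proof.} Fix a general vector $p$. For $x$ in the affine cone
over $C$ write
$$
F(x+tp)=F(p)\,t\prod_{i=1}^M(t-t_i),\qquad
\Phi(x)=\prod_{i=1}^MG(x+t_ip).
$$
Then $\prod t_i=\pm\partial_pF(x)/F(p)$, and $\Phi$ is a section of
$\OO_C(nM)$. It is non-zero, because a general line through a general
point of $C$ is transversal to $X$ there and meets $D$ nowhere else.
We estimate orders at the points of the normalization of $C$, viewing
the $t_i$ as Puiseux series.

Over a smooth point of $X$, Taylor's formula gives
$\ord G(x+t_ip)\geq m\ord t_i$. So $\ord\Phi\geq m\ord\partial_pF$.

On a branch of multiplicity $\varepsilon$ at a singular point $o$ we
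have $\ord\partial_pF=(\mu_o-1)\varepsilon$. The coefficient of $t^j$
in $F(x+tp)$ has order at least $(\mu_o-j)\varepsilon$, and it is a
unit for $j=\mu_o$. So $\mu_o-1$ of the roots $t_i$ have order at
least $\varepsilon$, and $\ord\Phi\geq(\mu_o-1)\varepsilon\nu_o$.

In particular, $\rho$ is the number of zeros of $\partial_pF$ over
the smooth locus. Adding up the estimates completes the proof. Q.E.D.

Note that $\mu_o\nu_o=\mult_oD\geq m$ and
$\varepsilon_o\leq\deg C$. Substituting, we obtain

{\bf Corollary 2.1.} {\it {\rm (i)} If $C\cap\Sing X=\emptyset$, then
$m\leq n$. So if $\dim\Sing X\leq\sigma$, the smooth points $x$ with
$\mult_xD>n$ form a set of dimension at most $\sigma+1$, which is
finite when $X$ is smooth.

{\rm (ii)} If $X$ has only nodes, then $m\leq 2n$. If $M=4$ and $X$
has just one node and no other singularities, then $m\leq\frac87n$.

{\rm (iii)} If $X$ has a unique singular point $o$, which is ordinary
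with $\mu_o\leq M$, and $\nu_o\geq n$, then $m\leq n$.}\vspace{0.3cm}

{\bf 2.2. A hyperplane in the tangent cone.} The next lemma is a
version of [1, Proposition 3].

{\bf Lemma 2.2.} {\it Let $x\in V$ be a smooth point at which
$\mult_xD\leq n$ and $(V,\frac2nD)$ is not log canonical. Then the
tangent cone of $D$ at $x$ contains a unique hyperplane $B$ with
multiplicity greater than $n/2$. If $\ell\in\mm_x$ is any function
whose differential defines $B$, then the equation of $D$ lies in
$(\ell)+\mm_x^{n+1}$.}

{\bf Proof.} Set $\Delta=\frac2nD$ and $b=\mult_x\Delta\in(1,2]$.
Restrict the pair to a general surface germ through $x$ and blow up
$x$. Let $Z$ be the exceptional line and $\Delta'$ the strict
transform of the boundary. The boundary $\Delta'+(b-1)Z$ is not log
canonical at some point $y\in Z$. Hence $(\Delta'\cdot Z)_y>1$ and
$b+\mult_y\Delta'>2$.

The line $Z$ is general in the projectivized tangent space, and
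$(\Delta'\cdot Z)\leq 2$. So the first inequality gives the unique
hyperplane $B$. The second becomes
$\mult_xD+\mult_B\widetilde D>n$, where $\widetilde D$ is the strict
transform of $D$. The left-hand side is the order of the equation of
$D$ when $\ell$ has weight 2 and the other local coordinates have
weight 1. Q.E.D.\vspace{0.3cm}

{\bf 2.3. The doubled divisor.} This is the central step of the paper.

{\bf Proposition 2.1.} {\it Let $\dim\Sing V\leq\sigma$, where
$0\leq\sigma\leq M-4$, and let $D\sim nH$ be a prime divisor with
$n\geq 2$. Then $(V,\frac2nD)$ is log canonical outside a closed set
of dimension at most $\sigma+3$. If $V$ has at most nodes, this set
has dimension at most $2$.}

{\bf Proof.} Let $V=\{F=0\}$ and $D=\{G=0\}$. Suppose that the claim
fails. Cutting by general hyperplanes, we find in the non log
canonical locus an irreducible projective threefold $W$ that meets
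$\Sing V$ in at most finitely many nodes. The Gauss map $\psi$ of $V$
is finite on each complete subvariety of the smooth locus. Therefore
\begin{equation}\label{gauss}
\psi\ \mbox{\it maps no surface in $W$ to a point.}
\end{equation}

By Corollary 2.1(i), Lemma 2.2 applies at a general point $x\in W$.
It gives a linear subspace $\Pi_x\ni x$ of codimension two in $\PP$,
contained in the tangent hyperplane $T_xV$, such that
\begin{equation}\label{contact}
G|_{\Pi_x}\in(F|_{\Pi_x})+\mm_x^{n+1}.
\end{equation}
The tangent cone of $D$ at a general point $x\in W$ is invariant
under translation by $T_xW$. Hence $T_xW\subset\Pi_x$.

Choose a resolution $x\colon\Gamma\to W$ on which $\Pi_x$ extends to
a morphism $\gamma\mapsto\Pi_\gamma$ to the Grassmannian. Let
$\EE\subset\OO_\Gamma^{M+2}$ be the corresponding subbundle of rank
$M$, and let $\hat x$ be a local lift of $x$ to the affine cone. By
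continuity, at every $\gamma\in\Gamma$ the vector $\hat x$ and its
first derivatives lie in $\EE_\gamma$, and $dF_{\hat x}$ vanishes on
$\EE_\gamma$. For $y\in\EE_\gamma$ expand
$$
F(\hat x+y)=F_2+\dots+F_{M+1},\qquad G(\hat x+y)=G_0+\dots+G_n.
$$
Here $F_i$ and $G_i$ are global sections of
$S^i\EE^*\otimes x^*\OO(M+1-i)$ and $S^i\EE^*\otimes x^*\OO(n-i)$. Set
$$
\Gamma_0=\{\gamma\,|\,F_2\equiv 0\ \mbox{on}\ \EE_\gamma\},\qquad
{\cal I}=\{(\gamma,p)\,|\,p\in\Pi_\gamma\},\qquad
Y=\bigcup_{\gamma\in\Gamma}\Pi_\gamma.
$$

{\bf Lemma 2.3.} {\it Let $\Gamma_1$ be a component of $\Gamma_0$.
Then either $x(\Gamma_1)$ is a smooth point of $V$, or $x(\Gamma_1)$
is a curve and, for general $\gamma\in\Gamma_1$, the subspace
$\Pi_\gamma$ is determined by $x(\gamma)$. In particular, the
subspaces $\Pi_\gamma$ with $\gamma\in\Gamma_0$ do not cover $\PP$.}

{\bf Proof.} At a node the Hessian of $F$ has rank $M+1\geq 5$, so it
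does not vanish on a subspace of codimension two. Thus $x(\Gamma_1)$
lies in the smooth locus, and $\psi$ is finite on it.

The derivative of $dF_{\hat x}$ along a tangent vector $\xi$ of
$\Gamma$ is the linear form
$\mathop{\rm Hess}_{\hat x}F(\xi\hat x,\cdot)$. At a point of
$\Gamma_0$ this form vanishes on $\EE_\gamma$, since
$\xi\hat x\in\EE_\gamma$. So for general $\gamma\in\Gamma_1$ the
embedded tangent space of $\psi(x(\Gamma_1))$ lies in the pencil of
hyperplanes containing $\Pi_\gamma$. Hence $\psi(x(\Gamma_1))$ is
either a point or a curve with this pencil as its tangent line. In
the first case all the $\Pi_\gamma$ lie in one hyperplane. In the
second they form a family of dimension at most one. Q.E.D. for the
lemma.

{\bf Lemma 2.4.} {\it Suppose that through a general point
$(\gamma,p)\in{\cal I}$ there passes a complete irreducible curve
$C\times\{p\}\subset{\cal I}$ with $C\cap\Gamma_0=\emptyset$. Then
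$Y\cap V\subset D$.}

{\bf Proof.} On $\Gamma\setminus\Gamma_0$, multiplication by $F_2$ is
injective on every fibre of $S^i\EE^*$. So by (\ref{contact}) the
equations
$$
G_{i+2}=U_iF_2+U_{i-1}F_3+\dots+U_0F_{i+2},\qquad 0\leq i\leq n-2,
$$
define, one after another, regular sections $U_i$ of
$S^i\EE^*\otimes x^*\OO(n-M-1-i)$ on $\Gamma\setminus\Gamma_0$. Also
$G_0=G_1=0$.

The curve $C$ passes through a general point of $\Gamma$, so $x$ does
not contract it. The value $U_i(p)$ is a section of
$x^*\OO(n-M-1-i)$ on $C$. Hence $U_i=0$ for $i>n-M-1$. It follows
that
$$
G(\hat x+y)-F(\hat x+y)\sum_iU_i(y)
$$
is a polynomial of degree at most $n$ in $y\in\EE_\gamma$. By
construction it has no terms of degree $\leq n$, so it is zero. Thus
$\Pi_\gamma\cap V\subset D$ for general $\gamma$. Divisibility of
$G|_{\Pi_\gamma}$ by $F|_{\Pi_\gamma}\not\equiv 0$ is a closed
condition, so this holds for all $\gamma$. Q.E.D. for the
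lemma.\vspace{0.3cm}

{\bf 2.4. End of the proof of Proposition 2.1.} There are three
possibilities for the irreducible variety $Y$.

{\it Case 1: $Y=\PP$.} Since $\dim{\cal I}=M+2$, the general fibre of
${\cal I}\to\PP$ is a curve. By Lemma 2.3 it avoids $\Gamma_0$.
Lemma 2.4 gives $V\subset D$, which is absurd.

{\it Case 2: $Y$ lies in a hyperplane $\Lambda$.} The section
$X=V\cap\Lambda$ is a prime divisor containing $W$, and $X\neq D$ as
$n\geq 2$. By (\ref{gauss}), $\dim(W\cap\Sing X)\leq 1$. So a general
curve section of $W$ lies in the smooth locus of $X$. Apply Lemma 2.2
with $\ell$ the equation of $\Lambda$. It shows that $D|_X$ has
multiplicity greater than $n$ along this curve, contrary to
Corollary 2.1(i).

{\it Case 3: $Y=\{P=0\}$ is a hypersurface of degree at least two.}
Only finitely many of our subspaces pass through a general point
$p\in Y$, for otherwise they would sweep out the hyperplane $T_pY$.
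So the subspaces form a one-dimensional family. A general point
$\gamma$ therefore lies on an irreducible surface
$\Gamma'\subset\Gamma$ along which $\Pi_\gamma$ is constant. Set
$W'=x(\Gamma')\subset\Pi_\gamma$.

By Lemma 2.3 and the generality of $\Pi_\gamma$, the set
$x(\Gamma'\cap\Gamma_0)$ is finite. Hyperplane sections of $W'$ thus
provide the curves required in Lemma 2.4. We conclude that $P|_V$ is
a power of $G$, up to a constant.

We claim that every $\Pi_\gamma$ contains $W$. The map $\psi$ sends
$W'$ into a pencil, so a general point of $W'$ lies on an irreducible
curve $C\subset W'$ contracted by $\psi$. A general partial
derivative of $F$ vanishes on $C$ only at nodes, whence
$$
M\deg C=\sum_{o\in\Sing V}\mult_oC.
$$
By B\'ezout's theorem, a hyperplane containing all the nodes on $C$
contains $C$. So the span $\langle C\rangle\subset\Pi_\gamma$ is
spanned by nodes. There are finitely many such spans, and one of them
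occurs for a dense set of points of $W$. It contains $W$ and lies in
every $\Pi_\gamma$. This proves the claim.

Thus $Y$ is a cone with vertex at any point $x\in W$. As $P$ is
irreducible and not linear, $P|_{T_xV}$ is non-zero, and so it is the
initial form of $P|_V$ at $x$. For general $x$, Lemma 2.2 shows that
it vanishes to order at least two along $\Pi_x$. Hence $T_xV$ is the
tangent hyperplane to $Y$ at a general point of $\Pi_x$, and is
determined by $\Pi_x$. Then $\psi$ is constant on $W'$, contrary to
(\ref{gauss}). Q.E.D. for Proposition 2.1.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exclusion of maximal singularities}

{\bf 3.1. Two constructions of linear systems.} We return to the
notation of \S 1. Assume that $N\leq M$ and that $X$ has isolated
singularities. Let $D=\{G=0\}\sim nH$ be a divisor on $X$ and set
$T=v(D)/n$, so that $\tau_1\geq T$.

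{\bf Lemma 3.1.} {\it Suppose that $(X,\frac2nD)$ is log canonical
outside a set of dimension at most $s$, where $0\leq s<N$. Set
$r=M-N+s+2$. Then}
$$
\tau_{N-s}\geq\frac Jr,\qquad\mbox{\it where}\quad
J=\lceil 2T-A+\tau_{N-s+1}+\dots+\tau_N\rceil.
$$

{\bf Proof.} For $j=1,\dots,s$ take a system $\Sigma_j\subset|k_jH|$
with base locus of dimension at most $j-1$. For small rational
$\varepsilon>0$ consider the multiplier ideals
$$
\JJ_i=\JJ\Bigl(X,\ \frac{2-\varepsilon}{n}D+
\sum_{j=i}^s\frac1{k_j}\Sigma_j\Bigr),\qquad i=1,\dots,s+1.
$$
Since $K_X=(M-N-1)H$, Nadel vanishing gives $H^i(\JJ_i(r-i))=0$. The
sheaf $\JJ_i/\JJ_1$ is supported in dimension at most $i-2$, so
$H^i(\JJ_1(r-i))=0$ as well.

Let $I\subset\OO_{\PP^{N+1}}$ be the preimage of $\JJ_1$. The exact
sequence $0\to\OO(-M-1)\to I\to\JJ_1\to 0$ gives $H^i(I(r-i))=0$ for
$1\leq i\leq s+1$. The same holds for $i\geq s+2$, because $I$
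defines a scheme of dimension at most $s$. So $I$ is $r$-regular,
$I(r)$ is globally generated, and $r\tau_{N-s}\geq v(\JJ_1)$.

The integer $v(\JJ_1)$ is greater than
$(2-\varepsilon)T-A+\sum v(\Sigma_j)/k_j$. It remains to let
$\varepsilon\to 0$ and $v(\Sigma_j)/k_j\to\tau_{N-j+1}$. Q.E.D.

{\bf Lemma 3.2.} {\it Suppose that $o$ is as in Sec. 1.3 and $T>A-1$.
Then
$$
\tau_{N-1}>\frac{w_1+\dots+w_{N-1}-1}{M}.
$$
If $X$ is smooth, the same bound holds for $\tau_N$.}

{\bf Proof.} We use two kinds of operations on forms: the derivations
$\partial_iF\,\partial_j-\partial_jF\,\partial_i$, and multiplication
by a product of $M-1$ linear forms vanishing at $o$. Each raises the
degree by $M-1$. By Lemma 1.1(ii), each adds at least $(\mu-1)e-w$ to
the value of $v$.

Apply $n$ such operations to $G$ in all possible ways. The results
span a system $\Sigma\subset|nMH|$ with
$v(\Sigma)\geq n(T+(\mu-1)e-w)$. The derivations span the tangent
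space at each smooth point, so a smooth base point $x\neq o$ has
$\mult_xD>n$. Now use Corollary 2.1(i) and (\ref{disc}).
Q.E.D.\vspace{0.3cm}

{\bf 3.2. Start of the proof of Theorem 1.} Let $D\sim nH$ be prime,
$n\geq 2$, and suppose that $R$ satisfies (\ref{nf}), that is,
$T>A-1$. By Corollary 2.1(i) the centre of $R$ is a point or a curve.
In each case we contradict (\ref{prod}).

Suppose first that the centre is a point. Take $X=V$ and let $u$ be
the arithmetic mean of $w_2,\dots,w_{M-1}$, so that
$1\leq u\leq w$. Since $\tau_M\geq w_1$, Proposition 1.1 and
Lemma 3.2 give
\begin{equation}\label{point}
\tau_1\cdots\tau_{M-1}\leq(M+1)u^{M-2}w,\qquad
\tau_{M-1}>\frac{M-2}{M}\,u.
\end{equation}

{\bf 3.3. A point on a nodal hypersurface.} In the case (a) we have
$A\geq 4u+w$ by (\ref{disc}), and $\tau_{M-1}>\frac23u$. By
Proposition 2.1, Lemma 3.1 applies with $s=2$ and $r=4$. The integer
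$J$ is greater than $A-2+\tau_{M-1}+\tau_M$. So $J\geq A+1$ and
$J>A-1+\frac23u$. With $\theta=\max(1,u/3)$ this gives
$$
T>A-\theta,\qquad J\geq A+\theta.
$$
The function $(A-\theta)(A+\theta)^3$ increases for
$0\leq\theta\leq A/2$. By the inequalities of H\"older and of the
means,
$$
TJ^3>\Bigl(\frac{11}3u+w\Bigr)\Bigl(\frac{13}3u+w\Bigr)^3\geq
(4.15\,u+w)^4\geq\frac{256}{27}(4.15\,u)^3w>672\,u^3w.
$$
Moreover $J/4\geq\frac43u$. Hence
$$
\tau_1\cdots\tau_{M-1}\geq T\Bigl(\frac J4\Bigr)^{M-3}\frac{2u}3>
7\Bigl(\frac43\Bigr)^{M-6}u^{M-2}w,
$$
which contradicts (\ref{point}) for all $M\geq 6$.\vspace{0.3cm}

{\bf 3.4. A point in the case (b).} Now Lemma 3.1 applies with $s=3$
and $r=5$. By (\ref{disc}),
$$
T>ae+\beta,\qquad J\geq A-1+3e\geq(a+3)e+\beta.
$$
Set $k=M-3\geq 10$ and $t=\beta/e$. In (\ref{point}) we bound
$\tau_2,\dots,\tau_{M-3}$ from below by $J/5$, and
$\tau_{M-2},\tau_{M-1}$ by $\frac{M-2}Mu$. Since
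$u^{k-1}w\leq(e+\beta/k)^k$ and $(\frac M{M-2})^2<1.4$, we get
\begin{equation}\label{phi}
\varphi(a,t):=(a+t)\Bigl(\frac{a+3+t}5\Bigr)^{k-1}
\Bigl(1+\frac tk\Bigr)^{-k}<1.4\,(k+4).
\end{equation}
The function $\varphi$ increases in $a$, and for $a\leq 4$ it also
increases in $t$. If $a\geq 4$, then
$\varphi\geq\varphi(4,0)=4\cdot 1.4^{k-1}$, contrary to (\ref{phi}).

Let $a\in\{2,3\}$ and $\nu=\ord_ED$. Since
$\mu\nu=\mult_oD\leq n(M+1)$, Lemma 1.2(i) yields
$$
a+t<\frac\nu n(1+t)\leq\frac{14}{13-a}(1+t).
$$
So $t>8/3$, and
$$
\varphi(a,t)\geq\frac{14}3\Bigl(\frac{23}{15}\Bigr)^{k-1}
\Bigl(1+\frac8{3k}\Bigr)^{-k}.
$$
For $k=10$ this exceeds $20>1.4\cdot 14$. For $k\geq 11$ the last
factor is greater than $\exp(-8/3)$, so the product exceeds
$23\cdot(23/15)^{k-11}$. Both bounds contradict
(\ref{phi}).\vspace{0.3cm}

{\bf 3.5. The centre is a curve.} Let $X$ be a general hyperplane
section of $V$. It is smooth, of dimension $N=M-1$. A component of
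the intersection of $R$ with the preimage of $X$ defines a valuation
centred at a point of $X$, with the same $A$ and $T$. Let $u\geq 1$
be the mean of its weights $w_1,\dots,w_{M-2}$. Then $A=(M-2)u+w$ and
\begin{equation}\label{curve}
\tau_1\cdots\tau_N\leq(M+1)u^{M-2}w.
\end{equation}
By Lemma 3.2,
$$
\tau_N\geq\max\Bigl(1,\frac{(M-2)u-1}M\Bigr)\geq\frac{M-2}{M+1}\,u
\geq\frac47u.
$$
Lemma 3.1 applies with $(s,r)=(1,4)$ in the case (a) and
$(s,r)=(2,5)$ in the case (b). In both cases $J\geq A$.

In the case (a), Corollary 2.1(ii) and Lemma 1.1(ii) give $T\leq 2w$.
Hence $A\leq 2w$ and $w\geq 4u$. Therefore $J/4\geq 2u$ and
$$
TJ^3>(3u+w)(4u+w)^3\geq 896\,u^3w.
$$
The left-hand side of (\ref{curve}) is at least
$T(J/4)^{M-3}\cdot\frac47u>8\cdot 2^{M-6}u^{M-2}w$, a contradiction.

In the case (b) we have $T>w$ and $J\geq 12u$. The left-hand side of
(\ref{curve}) exceeds $(\frac{12}5)^{M-4}(\frac47)^2u^{M-2}w$, again
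a contradiction.

This proves the first assertion of Theorem 1. A hyperplane section
$S$ has $\dim\Sing S\leq 1$, so it is normal and Gorenstein. Since
all discrepancies are integers, inversion of adjunction shows that
$(V,S)$ is canonical near a point of $S$ if and only if $S$ is.
Q.E.D. for Theorem 1.\vspace{0.3cm}

{\bf 3.6. Proof of Corollary 1.} We show that $(V,S)$ is canonical
for each hyperplane section $S$. The argument works for all
$M\geq 4$. For a valuation centred at a singular point of $V$,
Lemma 1.2(i) gives $v(S)\leq e+\beta\leq A-1$. At a smooth point of
$V$, the section $S$ is either smooth or has a double point of rank
at least 2. In the latter case, as $S$ is normal, its general surface
section through the point has a Du Val singularity of type $A$. So
$S$ is canonical there. Q.E.D.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Very general hypersurfaces}

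{\bf 4.1. Differentiating the coefficients.} A derivation $\delta$ of
the field $\CC$ acts on polynomials through their coefficients.

{\bf Lemma 4.1.} {\it In the notation of \S 1, $\delta$ extends to a
derivation $\tilde\delta$ of $\CC(X)$ such that
$v(\tilde\delta h)\geq v(h)$ for all $h$.}

{\bf Proof.} The ring $\OO_R$ is a localization of an \'etale algebra
over a polynomial ring $\CC[\pi,t_2,\dots,t_N]$. The action of
$\delta$ on that polynomial ring kills $\pi$ and extends to $\OO_R$.
Q.E.D.

From now on $o=(1:0:\dots:0)\in\PP^{N+1}$ is a fixed point, not
necessarily the centre of $v$. Let ${\cal P}_\mu$ be the space of
forms of degree $M+1$ with multiplicity at least $\mu$ at $o$, where
$0\leq\mu\leq M-2$. Call $F\in{\cal P}_\mu$ {\it generic} if its
coefficients are algebraically independent over $\QQ$. Then
$X=\{F=0\}$ is smooth outside $o$, and $o$ is ordinary if
$\mu\geq 1$.

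{\bf Lemma 4.2.} {\it Let $F$ be generic, $D=\{G=0\}\sim nH$ a
reduced divisor, and $v$ a valuation centred at a point $x\in X$. Set
$e_0=e$ if $x=o$ and $e_0=0$ otherwise, and let $y=T-w+e_0$. Then
$$
\tau_2\geq\frac{nT-w+e_0}{n+1},\qquad\tau_{N-1}\geq\frac y2.
$$
If $\mult_CD\leq n$ for all curves $C$, then also $\tau_N\geq y/2$.}

{\bf Proof.} Choose derivations $\delta_P$ of $\CC$, depending
linearly on $P\in{\cal P}_\mu$, with $\delta_PF=P$. For $j\geq 1$
consider the derivations
\begin{equation}\label{fields}
z_j\delta_{z_iQ}-z_i\delta_{z_jQ},\qquad
z_j\partial_i-\delta_{z_j\partial_iF},
\end{equation}
where $i\geq 0$ and $z_iQ$ is a monomial in ${\cal P}_\mu$. They kill
$F$ and have degrees 1 and 0, respectively.

On $\{z_j\neq 0\}$, modulo combinations of (\ref{fields}) with
regular coefficients, we have
$\delta_P\equiv(P/z_j^{M+1})\delta_{z_j^{M+1}}$, and so
$\partial_i\equiv(\partial_iF/z_j^{M+1})\delta_{z_j^{M+1}}$. Thus
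away from $o$ every vector field
$\partial_iF\,\partial_l-\partial_lF\,\partial_i$ is such a
combination.

Let $\xi$ be the derivation of $\CC(X)$ obtained by dehomogenizing
one of (\ref{fields}) near $x$. On constants it equals
$h\delta+h'\delta'$, where $\delta,\delta'$ are derivations of $\CC$
and $h,h'\in\OO_{x,X}$. The derivation
$\xi-h\tilde\delta-h'\tilde\delta'$ is $\CC$-linear and sends the
affine coordinates to functions of order at least $e_0$. By
Lemmas 1.1(ii) and 4.1, each derivation (\ref{fields}) lowers $v$ by
at most $w-e_0$.

Apply at most $k$ of these derivations to $G$, and multiply by
arbitrary forms to reach the degree $n+k$. We obtain a linear system
of order at least $nT-k(w-e_0)$. At each of its base points other
than $o$, the multiplicity of $D$ is greater than $k$. Take $k=1$ and
$k=n$, and use Corollary 2.1(i). Q.E.D.\vspace{0.3cm}

{\bf 4.2. Start of the proof of Theorem 2.} By Sec. 0.5(i), it is
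enough to prove $(C)$ for generic $F\in{\cal P}_\mu$ with $N=M$ and
$1\leq\mu\leq M-2$.

The space ${\cal P}_\mu$ surjects onto the 2-jets at each point other
than $o$. Quadratic forms of rank $\leq 1$ in $M$ variables have
codimension $M(M-1)/2>M$. So $V$ satisfies the rank condition of
Corollary 1, and Sec. 3.6 takes care of the hyperplane sections.

Suppose, then, that $T>A-1$ for a prime divisor $D\sim nH$ with
$n\geq 2$. The centre is a point or a curve. Note that the bound for
$\tau_2$ in Lemma 4.2 increases with $n$.\vspace{0.3cm}

{\bf 4.3. The centre is not $o$.} If the centre is a point, take
$X=V$. If it is a curve, pass as in Sec. 3.5 to a general hyperplane
section $X$, choosing the hyperplane to be defined over $\QQ$. The
equation of $X$ is then generic in ${\cal P}_0$, and
$\tau_N\geq y/2$. In both cases
$$
y\geq w_1+\dots+w_{N-1}-1+\frac1n,
$$
and
$$
\tau_1\tau_2\geq(y+w)\frac{ny+(n-1)w}{n+1}\geq c_nyw,\qquad
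c_n=\frac{(\sqrt n+\sqrt{n-1})^2}{n+1}.
$$
The sequence $c_n$ increases, with $2c_2>3.8$, $2c_4>5.5$ and
$2c_6>6$.

For a point we have $y>w_2+\dots+w_{M-1}$ and $\tau_M\geq w_1$. So
(\ref{prod}) and the inequality of the means give
$2c_n(\frac{M-2}2)^{M-2}<M+1$. This forces $M=4$ and $n\leq 3$. For a
curve we have $y>(M-3)u$, where $u$ is the mean of
$w_1,\dots,w_{N-1}$. So $2c_n(\frac{M-3}2)^{M-2}<M+1$, which forces
$M\leq 5$.

Consider a point with $M=4$, $n\leq 3$, or a curve with $M=5$. In
both cases $N=4$ and $\tau_4\geq y/2$. For the point, this holds
because the multiplicity along any curve is an integer not exceeding
$\frac87n<n+1$. With $u$ the mean of $w_1,w_2,w_3$, we have
$y\geq(2+\frac1n)u$. Now (\ref{prod}) gives
$2c_n(1+\frac1{2n})^3\leq 6$. By the bounds on $c_n$ above, this is
false for all $n\geq 2$.

Finally, consider a curve $C$ with $M=4$. Then
$n<\mult_CD\leq\frac87n$, so $n\geq 7$. Lemma 1.1(ii) gives
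$T\leq\frac87w$, that is, $w\geq 7y$. Since $y>w_2$,
$$
\tau_1\tau_2\tau_3\geq(y+w)\,\frac{7y+6w}8\,w_1\geq 7yww_1>7w_1w_2w,
$$
contrary to (\ref{prod}).\vspace{0.3cm}

{\bf 4.4. The centre is $o$.} Let $\nu=\ord_ED$. Since $T>ae+\beta$,
Lemma 1.2(i) gives $\nu>n$. By Corollary 2.1(i),(iii) and Lemma 4.2,
$\tau_M\geq y/2$. Thus (\ref{prod}) implies
\begin{equation}\label{ato}
\frac{(y-e+w)(2y-e+w)}{3w}\Bigl(\frac y2\Bigr)^{M-2}\leq
(M+1)\,w_1\cdots w_{M-1}.
\end{equation}
Set $b=\sum_{i<M}(w_i-e)$. Then $y>(a+1)e-1+b$, and the mean of
$w_1,\dots,w_{M-1}$ is $u=e+b/(M-1)$.

Suppose that $y\geq\frac52u$. Then $e\leq\frac25y$, and the first
factor in (\ref{ato}) is at least
$\frac13(\sqrt{0.6}+\sqrt{1.6})^2y>1.38\,y$. We get
$2.76\cdot(5/4)^{M-1}<M+1$, which is false for $M\geq 4$.

So $y<\frac52u$. This is possible only if $a=2$, $e=1$ and one of the
following three cases occurs.

{\it Case 1: $b=1$ and $M\in\{4,5\}$.} Here $y>3$. For integers
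$w\geq 1$ we have $(2+w)(5+w)/(3w)\geq 40/9$. So the left-hand side
of (\ref{ato}) is greater than 10 for $M=4$ and greater than 15 for
$M=5$. The right-hand side equals 10 and 12, respectively.

{\it Case 2: $b=2$ and $M=4$.} Here $y>4$. The left-hand side exceeds
24, and the right-hand side is at most 20.

{\it Case 3: $b=0$.} Here $T>1+w$ and $\mu=M-2$. We claim that for
some hyperplane section $V_\Lambda$ the cycle
$Z=(D\circ V_\Lambda)$ has $\mult_oZ>2\mu n$.

If $\nu>2n$, any hyperplane through $o$ will do. If $\nu\leq 2n$,
then $R\neq E$, and by Lemma 1.2(ii) the centre $S$ of $v$ on $V^+$
is a prime divisor in $E$. By (\ref{disc}),
$$
v(D^+)=nT-\nu>n(w-1)=n\,a(R,V^+),
$$
so $\mult_SD^+>n$. Since $D^+|_E$ is cut out by a form of degree
$\nu\leq 2n$ and $\dim E\geq 3$, the divisor $S$ is a hyperplane
section of $E$. For the corresponding hyperplane $\Lambda\ni o$ we
get $\mult_oZ\geq\mu\nu+\mu\mult_SD^+>2\mu n$, as claimed.

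If $M\geq 5$, then $2\mu n\geq n(M+1)=\deg Z$, a contradiction. If
$M=4$, some surface in $Z$ has $\mult_o/\deg>4/5$. The hypertangent
divisors $\{q_2+\dots+q_i=0\}$, $i=2,3,4$, meet on $V$ in finitely
many lines, so one of them does not contain this surface. It has
degree $i$, and its equation lies in $\mm_o^{i+1}\subset\OO_{o,V}$.
Intersecting with it gives a curve with $\mult_o/\deg>1$, which is
impossible. Q.E.D. for Theorem 2.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The codimension of the exceptional set}

{\bf 5.1. Reduction to a linear section.} Let $M\geq 64$, and set
$k=\lfloor M/4\rfloor\geq 16$ and $N=M-k-2\geq 3k-2$. Let ${\cal B}$
be the set of forms of degree $M+1$ on $\PP^{N+1}$ that define a
hypersurface $X$ with isolated singularities admitting a divisorial
valuation with
\begin{equation}\label{bad}
v(\Jac)>A.
\end{equation}
Such a valuation is centred at a singular point. The condition says
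that the pair $(X,\Jac)$ is not log canonical, so ${\cal B}$ is
constructible.

{\bf Proposition 5.1.} {\it If $\dim\Sing V\leq k-1$ and $V$ does not
satisfy $(C)$, then some linear section of $V$ belongs to ${\cal B}$.}

{\bf Proof.} Let $D\sim nH$ be a prime divisor satisfying (\ref{nf}).
If $n=1$, then $\dim\Sing D\leq k$, and $D$ is normal and not
canonical. A general $N$-dimensional linear section of $D$ through a
non-canonical point has isolated singularities and is not canonical.
It has a valuation with $A\leq 0<v(\Jac)$.

Let $n\geq 2$. By Corollary 2.1(i), the centre of the non-canonical
singularity has dimension at most $k$. Let $X$ be a general linear
section of $V$ of codimension $k+2$ through a general point of this
centre. It has isolated singularities, and by inversion of adjunction
$(X,\frac1nD|_X)$ is not log canonical. By Proposition 2.1, the pair
$(X,\frac2nD|_X)$ is log canonical outside a finite set. So there is
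a valuation centred at a point of $X$ with $T>A$.

We may assume $A>0$. Lemma 3.1 with $s=0$ gives $\tau_N>A/(k+4)$.
Since $(M+1)^{1/N}<1.1$, the inequality (\ref{prod}) yields
$$
A<\frac{1.1\,(k+4)}N\sum w_i\leq\frac12\sum w_i.
$$
By Lemma 1.1(i) this is (\ref{bad}). Q.E.D.\vspace{0.3cm}

{\bf 5.2. Proof of Theorem 3.} For a form $F$, the forms $\delta F$,
where $\delta$ runs through all derivations of $\CC$, make up a
vector space. Its dimension is the transcendence degree over $\QQ$ of
the coefficients of $F$. A constructible set of dimension $t$
contains a point of transcendence degree at least $t$. So it is
enough to bound the codimension of this space for each $F$ in the
sets that we remove.

Suppose that $\dim\Sing\{F=0\}\geq k$. Applying $\delta$ to the
equation $F(x)=0$ at a singular point $x$, we get $(\delta F)(x)=0$.
Vanishing on a $k$-dimensional variety imposes at least
$\binom{M+1+k}{k}\geq 5^k\geq 2^{M/2}$ conditions on $\delta F$.

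Suppose that $F\in{\cal B}$ and that $v$ satisfies (\ref{bad}). Apply
$\tilde\delta$ to the affine equation of $X$. We obtain
$\delta F=-\sum\partial_iF\,\tilde\delta z_i$ on $X$, so
$$
v(\delta F)\geq v(\Jac)>\frac12\sum w_i.
$$
At least half of the square-free monomials in $z_1,\dots,z_N$ have
$\sum\alpha_iw_i\leq\frac12\sum w_i$. In the coordinates of
Lemma 1.1(iii), no non-zero combination of them is of the form
$\delta F$. So ${\cal B}$ has codimension at least $2^{N-1}$. Letting
the linear subspace vary, we see that the hypersurfaces $V$ with a
section in ${\cal B}$ form a set of codimension at least
$2^{N-1}-(M+2)^2\geq 2^{M/2}$.

Outside the closures of these two sets, $V$ is factorial and
satisfies $(C)$ by Proposition 5.1. It is also terminal: given an
exceptional divisor, apply $(C)$ to a divisor containing its centre.
Q.E.D. for Theorem 3.

{\small
\section*{References}

\noindent 1. Pukhlikov A.V., Birational geometry of Fano direct
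products, Izvestiya: Mathematics {\bf 69} (2005), no. 6, 1225-1255.
\vspace{0.2cm}

\noindent 2. Pukhlikov A.V., Birational geometry of singular Fano
varieties, arXiv:0807.3886.\vspace{0.2cm}

\noindent 3. Pukhlikov A.V., Birationally rigid Fano fibre spaces.
II, arXiv:1407.0687.\vspace{0.2cm}

\noindent 4. Liu Y. and Zhuang Z., Birational superrigidity and
K-stability of singular Fano complete intersections,
arXiv:1803.08871.\vspace{0.2cm}

\noindent 5. de Fernex T., Ein L. and Musta\c{t}\u{a} M.,
Multiplicities and log canonical threshold, J. Algebraic Geom.
{\bf 13} (2004), 603-615.\vspace{0.2cm}

\noindent 6. de Fernex T. and Musta\c{t}\u{a} M., The volume of a set
of arcs on a variety, arXiv:1506.06424.\vspace{0.2cm}

\noindent 7. Zhuang Z., Birational superrigidity and K-stability of
Fano complete intersections of index one, arXiv:1802.08389.
\vspace{0.2cm}

\noindent 8. Ein L., K\"uchle O. and Lazarsfeld R., Local positivity
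of ample line bundles, J. Differential Geom. {\bf 42} (1995),
193-219.\vspace{0.2cm}

\noindent 9. Voisin C., On a conjecture of Clemens on rational curves
on hypersurfaces, J. Differential Geom. {\bf 44} (1996), 200-213.
\vspace{0.2cm}

\noindent 10. Koll\'ar J. and Mori S., Birational Geometry of
Algebraic Varieties, Cambridge University Press, 1998.\vspace{0.2cm}

\noindent 11. Kawakita M., Inversion of adjunction on log canonicity,
Invent. Math. {\bf 167} (2007), 129-133.\vspace{0.2cm}

\noindent 12. Lazarsfeld R., Positivity in Algebraic Geometry I, II,
Springer, 2004.\vspace{0.2cm}

\noindent 13. Ambro F. and Ito A., Successive minima of line bundles,
Adv. Math. {\bf 365} (2020).\vspace{0.2cm}

\noindent 14. Pukhlikov A.V., Birationally rigid Fano hypersurfaces,
arXiv:math/0201302.
}

\end{document}
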